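\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fc}{\mathfrak c}
\newcommand{\be}{\mathbf e}
\newcommand{\bS}{\mathbf S}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ran}{ran}

\title{\Large\bf A complete weak limit theorem for quantum walks\\ on a half-plane with a stationary boundary}
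\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{small}
\noindent{\bf Abstract}.
For the half-plane quantum walk of Asb\'oth and Edge, started from one self-loop, Endo, Konno, Obuse and Segawa found the weak limit of the part of the distribution that stays near the boundary. They left the remaining mass open. We obtain the whole limit, for all coin angles and every initial state. We also allow the boundary to be an arbitrary stationary layer of finite width, with no smallness or spectral gap hypothesis.
Firstly, we show that the number of edge states per unit length is finite, including those embedded in the bulk spectrum.
Secondly, we prove that for almost every boundary the rescaled position converges in law, and that the limit is the sum of a scattering part and of the limits along the lines parallel to the boundary.
Thirdly, for arbitrary stationary phases on the self-loops, we prove one-way ballistic transport in the bulk gaps, with sharp velocity bounds that do not depend on the disorder.
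Finally, for the original boundary, we compute the missing part of the limit law in closed form.
\end{small}

\section{Introduction}

A weak limit theorem for a quantum walk states that the position at time $n$, divided by $n$, has a limit law. Konno \cite{Konno} found this law on the line. Grimmett, Janson and Scudo \cite{GJS} treated translation-invariant walks in any dimension, and scattering theory covers one-dimensional walks whose coins converge fast enough at infinity \cite{Suzuki,RST}. For the two-state walk on the whole plane, the limit density was computed by Asahara, Funakawa, Seki and Suzuki \cite{AFSS}.

Asb\'oth and Edge \cite{AE} cut this two-dimensional walk along a line and found one-way transport along the cut. The resulting half-plane walk is called the AE model. Endo, Konno, Obuse and Segawa \cite{EKOS} decomposed it into CMV matrices; see also \cite{IKS}. Their Theorem~3 gives the weak limit of the finding probability on the self-loops of the boundary, and their Theorem~4 treats the parallel lines. In these theorems the boundary is homogeneous and the walk starts from one self-loop. The limits have total mass less than one in general, and the rest is proposed there as an open problem.

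If the boundary is disordered, the Fourier decomposition is lost. Asch, Bourget and Joye \cite{ABJ} used an index to obtain stable currents and absolutely continuous spectrum in related unitary models, but this does not give a limit law. For Schr\"odinger operators with a potential near a hyperplane, the splitting into scattering and surface states is studied in \cite{JL,BM}. The asymptotic velocity of surface states is known to exist for periodic potentials on a strip in $\Z^2$ \cite{BDMY}, and Schulz-Baldes \cite{SB} computed the density of surface states for weak random potentials. We know of no earlier weak limit theorem for the edge states of a disordered boundary.

Our aim is to remove the restrictions on the initial state, on the observed region and on the boundary. The main obstacle is that edge states can be embedded in the bulk spectrum, and their decay length diverges at the band thresholds. A part of the wave could therefore drift away at a sublinear rate, belonging neither to the scattered wave nor to any fixed neighborhood of the boundary.

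We first exclude this by proving that the orthogonal complement of the scattering states has finite dimension per unit length (Theorem~\ref{finite}). This is the key step. The proof compares these states with the zero crossings of a monotone family of operators on the boundary, in the spirit of the Birman--Schwinger principle.

Secondly, we combine this bound with Lance's noncommutative ergodic theorem. The outcome is our main result: a weak limit theorem in both coordinates, for almost every realization of any stationary boundary and for every initial state (Theorem~\ref{main}). Stationarity cannot simply be dropped (Remark~\ref{sharp}).

Thirdly, we show that the linear spreading found in \cite{EKOS} survives phase disorder of any strength whenever the bulk has gaps, and we give optimal bounds on its velocity (Theorem~\ref{phases}).

Fourthly, we return to the AE model. We extend the boundary limits of \cite{EKOS} to all initial states (Theorem~\ref{clean}) and compute the missing bulk law (Theorem~\ref{explicit}).

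The coins away from the boundary layer are homogeneous throughout. For a random boundary we do not obtain the edge law in closed form, and we do not study rates of convergence.

Section~2 defines the model, and Section~3 relates it to the walk on the whole plane. Section~4 counts the edge states. Section~5 contains the limit theorem and the velocity bounds, and Section~6 the explicit laws. Two proofs are placed in appendices.

\section{Model}

\subsection{State space}
Fix an integer $m\ge0$ and put
\[ \Lambda=\{*_1,\dots,*_m\}\cup(\Z_+\times\{0,1\}),\qquad \cH=\ell^2(\Lambda\times\Z), \]
with standard basis $\delta_{c,y}$. We call $c\in\Lambda$ a \emph{line}. The line $(x,d)$ consists of the horizontal arcs of type $d$ ending at the vertices $(x,y)$, $y\in\Z$. In particular, $(0,1)$ is the line of self-loops. The $*_i$ are additional lines attached to the boundary.

For $\psi\in\cH$ we write $\psi_c\in\ell^2(\Z)$ for its part on $c$, $\psi_d(x)=\psi_{(x,d)}$, and $\psi_*=(\psi_{*_i})_i$. The projection onto $c$ is $\Pi_c$. The position operators are $X$ and $Y$, with $X=0$ on the additional lines. Inner products are linear in the second argument. We use the Fourier transform $\hat\varphi(k)=\sum_y\varphi(y)e^{iky}$ and write $F(K)$ for multiplication by $F(k)$. Thus $S=e^{iK}$ is the vertical shift.

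\subsection{Time evolution}
For angles $\alpha,\beta$ put
\[ s=\sin(\alpha+\beta),\quad r=\sin(\alpha-\beta),\quad p=\cos(\alpha+\beta),\quad q=\cos(\alpha-\beta), \]
and
\[ H(k)=\begin{bmatrix}a&b\\-\bar b&\bar a\end{bmatrix},\qquad a(k)=p\cos k-iq\sin k,\qquad b(k)=-s\cos k-ir\sin k . \]
Then $|a|^2+|b|^2=1$. With $a=a(K)$ and $b=b(K)$, define $R,L:\cH\to\fh:=\ell^2(\Z;\C^{m+1})$ by
\[ R\psi=(\psi_*,\ \psi_1(0)),\qquad L\psi=(\psi_*,\ a\psi_0(0)+b\psi_1(0)). \]
A unitary $D$ on $\fh$ determines a unitary $U$ on $\cH$ by
\begin{gather}
(U\psi)_0(x)=a\psi_0(x+1)+b\psi_1(x+1),\quad (U\psi)_1(x+1)=-\bar b\psi_0(x)+\bar a\psi_1(x)\quad(x\ge0),\label{bulk}\\
RU=DL.\label{bc}
\end{gather}
The AE model is the case $m=0$, $D=1$; then $U$ is the operator $\Gamma$ of \cite[Lemma~2]{EKOS}.

\begin{definition}
Let $\sigma$ be an invertible measure-preserving map of a standard probability space $\Omega$. A \emph{stationary boundary} is a measurable family of unitaries $D_\omega$ on $\fh$ such that $D_{\sigma\omega}=S^{-1}D_\omega S$, and whose matrix elements vanish when $|y-y'|$ exceeds a fixed constant.
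\end{definition}

Examples are periodic, quasi-periodic or independent identically distributed phases on the self-loops. Arbitrary stationary coins in a strip of finite width are also included, by taking the lines of the strip as additional lines. We usually omit $\omega$.

For a unit vector $\psi$, let $(X_n,Y_n)$ have the joint law of $(X,Y)$ in the state $U^n\psi$, and put $\nu_n^c(y)=|(U^n\psi)_c(y)|^2$. The initial state of \cite{EKOS} is $\psi^\circ=\delta_{(0,1),0}$.

The case $p=q=0$ is elementary and is settled in Remark~\ref{flat}. Everywhere else we assume $(p,q)\ne(0,0)$, so that $a$ has finitely many zeros.

\subsection{Trace per unit length}
We use the standard calculus of covariant operators; see, e.g., \cite{BES}. Let $\cM$ consist of the essentially bounded measurable families $A_\omega$ with $A_{\sigma\omega}=S^{-1}A_\omega S$. It is a von Neumann algebra on $L^2(\Omega;\cH)$, with the faithful normal semifinite trace
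\[ \tau(A)=\EE\sum_{c\in\Lambda}\langle\delta_{c,0},A\delta_{c,0}\rangle . \]
We use the same notation for operators on $\fh$ and between $\cH$ and $\fh$, and put $\|A\|_2^2=\tau(A^*A)=\tau(AA^*)$.

If the projection onto a subspace $\cV$ is in $\cM$, its trace is denoted by $\dim\cV$. For example, $\dim\fh=m+1$. By the polar decomposition, $\dim\cV\le\dim\cV'$ whenever a covariant operator maps $\cV$ injectively into $\cV'$. An \emph{invariant projection} is a projection in $\cM$ that commutes with $U$. We write $E(I)$ for the spectral projection of $U$ onto $\{e^{i\theta}:\theta\in I\}$.

\section{Connecting with the walk on the whole plane}

\subsection{Solutions of the bulk equations}
A \emph{solution at $(\theta,k)$} is a family $u=(u_c)$, not necessarily square summable, that satisfies \eqref{bulk} with $a=a(k)$, $b=b(k)$ and with $e^{i\theta}u$ in place of $U\psi$. There is no condition on $u_*$. We call $(u(x))_{x\ge0}$ its \emph{bulk part}, and put
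\[ u_R=u_1(0),\qquad u_L=au_0(0)+bu_1(0),\qquad [u,u']=\bar u_Ru'_R-\bar u_Lu'_L . \]
If $a(k)\neq0$, then $(u_R,u_L)$ are coordinates on the space of bulk parts, so this form has signature $(1,1)$. The matrix sending $u(x)$ to $u(x+1)$ has as eigenvalues the roots of $a\lambda+\bar a/\lambda=2\cos\theta$. A solution with $u(x)=\lambda^xu(0)$ satisfies
\begin{equation}\label{ratio}
e^{i\theta}u_0(0)=\lambda u_L,\qquad (e^{i\theta}-a\lambda)u_L=be^{i\theta}u_R .
\end{equation}
Divide the torus of pairs $(\theta,k)$ into
\[ \cO=\{|\sin\theta|>|b(k)|\},\qquad \cT=\{|\sin\theta|=|b(k)|\},\qquad \cC=\{|\sin\theta|<|b(k)|\}. \]

On $\cO$ the roots have the form $\lambda=e^{-i\xi}$. They give plane waves of the whole-plane walk $U_0$, whose symbol is $\mathrm{diag}(e^{-i\xi},e^{i\xi})H(k)$. The dispersion relation is $\cos\theta=\mathrm{Re}(ae^{-i\xi})$. The group velocity $(v_x,v_y)=(\partial_\xi\theta,\partial_k\theta)$ satisfies
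\begin{equation}\label{vel}
v_x\sin\theta=p\cos k\sin\xi+q\sin k\cos\xi,\qquad v_y\sin\theta=p\sin k\cos\xi+q\cos k\sin\xi,
\end{equation}
and
\begin{equation}\label{vx}
a\lambda=\cos\theta-iv_x\sin\theta,\qquad |b|^2=(1-v_x^2)\sin^2\theta .
\end{equation}
Exactly one root has $v_x>0$. We always choose it, so that $v_x,v_y$ are smooth functions on $\cO$. First-order perturbation theory shows that its plane wave $w$ has $[w,w]=v_x|w(0)|^2$. We normalize $w=w_{\theta,k}$ by $[w,w]=1$ and $w_R>0$.

On $\cC$ define an angle $t=t(\theta,k)$ and a phase $\chi$ by
\[ \sin t=\frac{\sin\theta}{|b|},\qquad \cos t\,\cos\theta>0,\qquad \chi=\frac{\bar b}{|b|} . \]
One root has modulus less than one, and it satisfies $a\lambda=\cos\theta-|b|\cos t$. Let $f=f_{\theta,k}$ be the corresponding decaying solution with $f_R=1$ and $f_*=0$. By \eqref{ratio},
\begin{equation}\label{decay}
\begin{gathered}
f_L=\bar\chi e^{i(\theta-t)},\qquad |f_0(0)|^2=|\lambda|^2=\frac{\cos\theta-|b|\cos t}{\cos\theta+|b|\cos t},\\
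\|f\|^2=\frac{1+|\lambda|^2}{1-|\lambda|^2}=\frac{\cos\theta}{|b|\cos t}=\partial_\theta t .
\end{gathered}
\end{equation}
Let $\Gamma_{k,\gamma}$ be the fiber at $k$ of the walk with $m=0$ and constant $D=e^{i\gamma}$. Then $f$ is an eigenvector of $\Gamma_{k,\gamma}$, with eigenvalue $e^{i\theta}$, exactly when
\begin{equation}\label{eig}
e^{i\gamma}=\chi e^{it}.
\end{equation}

\subsection{Eigenfunction expansion}
The unitary $(\bS\Psi)(\omega)=S\Psi(\sigma\omega)$ on $L^2(\Omega;\cH)$ commutes with $\cM$ and agrees with $S$ on constant functions. For a bounded Borel function $F(\theta,k)$, let $F(U,\bS)$ be given by the joint functional calculus, in which $U=e^{i\theta}$ and $\bS=e^{ik}$. Let $\be_c$ be the constant function $\delta_{c,0}$.

\begin{lemma}\label{expansion}
For every invariant projection $Q$ there is a measure $\mu_Q$ on triples $(\theta,k,u)$, with $u$ a solution at $(\theta,k)$, such that for all finite sums
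\begin{equation}\label{exp1}
\Big\|Q\sum_cF_c(U,\bS)^*\be_c\Big\|^2=\int\Big|\sum_cF_c(\theta,k)u_c\Big|^2d\mu_Q .
\end{equation}
Consequently, if the $g_l$ are bounded Borel functions and the $B_l(k)$ are bounded measurable matrices whose rows have finite support, then
\begin{equation}\label{exp2}
\Big\|\sum_lB_l(K)g_l(U)Q\Big\|_2^2=\int\Big\|\sum_lg_l(\theta)B_l(k)u\Big\|^2d\mu_Q .
\end{equation}
\end{lemma}

\begin{proof}
Diagonalize $U$ and $\bS$ in a direct integral over $(\theta,k)$, and choose measurable orthonormal bases $(\eta_j)$ of the fibers. Put $u^{(j)}_c=\langle(Q\be_c)(\theta,k),\eta_j\rangle$. Let $\mu_Q$ be the sum over $j$ of the images of the base measure under $(\theta,k)\mapsto(\theta,k,u^{(j)})$. Parseval's identity gives \eqref{exp1}.

The first equation in \eqref{bulk} says that
\[ U^*\be_{(x,0)}=a(\bS)^*\be_{(x+1,0)}+b(\bS)^*\be_{(x+1,1)}, \]
and the second has a similar form. By \eqref{exp1}, almost every $u$ is therefore a solution. Finally, \eqref{exp2} follows from \eqref{exp1} and $\|A\|_2^2=\sum_c\|A^*\be_c\|^2$.
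\end{proof}

The $k$-marginal of $|u_c|^2d\mu_Q$ is at most $dk/2\pi$. We may thus ignore the zeros of $a$.

\subsection{The wave operator}
Give $\cO$ the measure $d\theta\,dk/(2\pi)^2$. For $g\in C_c^\infty(\cO)$ define an outgoing wave packet on $\Z^2$ by
\[ \Phi_g(x,y)=\iint g(\theta,k)\,w_{\theta,k}(x)\,e^{-iky}\,\frac{d\theta\,dk}{(2\pi)^2}. \]
The map $(\theta,k)\mapsto(\xi,k)$ is injective on $\cO$, because the two bands have opposite $v_x$. Since $d\theta=v_x\,d\xi$, we have $\|\Phi_g\|=\|g\|$. Also $U_0\Phi_g=\Phi_{e^{i\theta}g}$. Let $\iota$ restrict a function on $\Z^2$ to $x\ge0$ and put zero on the additional lines.

\begin{lemma}\label{wave}
For every $\omega$, the limit $Wg=\lim_{n\to\infty}U^{-n}\iota U_0^n\Phi_g$ exists and extends to an isometry $W:L^2(\cO)\to\cH$ with $UW=We^{i\theta}$. As a function of $\omega$,
\begin{equation}\label{Wg}
Wg=(gw_R-g\bar bw_L)(U,\bS)\,\be_{(0,1)}-(g\bar aw_L)(U,\bS)\,\be_{(0,0)} .
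\end{equation}
\end{lemma}

\begin{proof}
The operator $\iota U_0-U\iota$ takes values in $\ran R^*$, and \eqref{bc} gives $R^*RU=UL^*L$. Hence $G_n=U^{-n}\iota U_0^n\Phi_g$ satisfies
\[ G_{n+1}-G_n=U^{-n-1}R^*R\,\iota U_0^{n+1}\Phi_g-U^{-n}L^*L\,\iota U_0^n\Phi_g . \]
The nonzero components of $R\iota U_0^n\Phi_g$ and $L\iota U_0^n\Phi_g$ have the Fourier transforms $\int e^{in\theta}gw_R\,d\theta/2\pi$ and $\int e^{in\theta}gw_L\,d\theta/2\pi$. These decay faster than any power of $|n|$, uniformly in $k$. So the limit exists.

On the support of $g$, the velocity $v_x$ is bounded below by a positive constant. By nonstationary phase, $U_0^n\Phi_g$ leaves every half-plane $x\le x_0$ as $n\to\infty$, and leaves $x\ge0$ as $n\to-\infty$. Therefore $W$ is isometric and
\[ Wg=\sum_{n\in\Z}U^{-n}(R^*R-L^*L)\,\iota U_0^n\Phi_g . \]
Summing this Fourier series gives \eqref{Wg}.
\end{proof}

Since $W_{\sigma\omega}=S^{-1}W_\omega e^{ik}$, the operator
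\[ P=1-WW^* \]
is an invariant projection. Following the definition of surface states in \cite{JL}, we call the elements of $\ran P$ \emph{edge states}. At this stage nothing is known about their location.

\section{Spectrum and number of edge states}

\subsection{Edge states are built from decaying solutions}

\begin{lemma}\label{support}
Let $Q\le P$ be an invariant projection. For $\mu_Q$-almost every $(\theta,k,u)$, the bulk part of $u$ is $u_Rf_{\theta,k}$ if $(\theta,k)\in\cC$, and is zero otherwise.
\end{lemma}

\begin{proof}
Since $\int|u_c|^2d\mu_Q\le1$ for all $c$, almost every $u$ satisfies $\sum_x(1+x)^{-2}|u(x)|^2<\infty$. This excludes the growing solution on $\cC$ and proves the assertion there. In particular, $[u,u]=0$ on $\cC$.

On $\cT$ there is a double root of modulus one, so a nonzero bulk part has $\liminf_x|u(x)|>0$. The Fourier coefficient $\langle\be_{(x,d)},U^n\bS^l\be_{(x,d)}\rangle$ equals its whole-plane counterpart once $x>|n|$. Thus, as $x\to\infty$, the joint spectral measure of $\be_{(x,d)}$ converges weakly to a spectral measure of $(U_0,S)$. The latter gives no mass to the closed set $\cT$, because $|\mathrm{Re}(ae^{-i\xi})|<|a|$ for almost every $(\xi,k)$. Hence $\int_\cT|u(x)|^2d\mu_Q\to0$. By Fatou's lemma, the bulk part vanishes on $\cT$.

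By \eqref{exp1} and \eqref{Wg},
\[ \int|g|^2\,|[w,u]|^2\,d\mu_Q=\EE\|QWg\|^2=0 , \]
so $[w,u]=0$ on $\cO$. The form has signature $(1,1)$ and $[w,w]=1$. Therefore $[u,u]\le0$ on $\cO$, with equality only if the bulk part vanishes. On the other hand,
\[ \|RQ\|_2=\|RUQ\|_2=\|DLQ\|_2=\|LQ\|_2<\infty, \]
and by \eqref{exp2} this says that $\int[u,u]\,d\mu_Q=0$. The assertion on $\cO$ follows.
\end{proof}

\subsection{Counting the edge states}
Lemma~\ref{support} does not bound $\tau(P)=\int\|u\|^2d\mu_P$, since $\|f\|$ diverges at the thresholds. The next theorem does.

\begin{theorem}\label{finite}
There is an absolute constant $C$ such that $\tau(P)\le C(m+1)$ for every stationary boundary and all angles with $(p,q)\ne(0,0)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{support}, the points $\theta=\pm\pi/2$ contribute at most $m$ to $\tau(P)$. The operator $-U$ is a walk of the same kind, with $\alpha$ replaced by $\alpha+\pi$ and $D$ by $-D\,\mathrm{diag}(1,\dots,1,-1)$, and it has the same $P$. It is therefore enough to bound $\tau\big(PE((-\pi/2,\pi/2))\big)$.

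\medskip\noindent{\bf Step 1: a monotone family on the boundary.}
The Fourier transform decomposes $\fh$ into one-dimensional \emph{channels} $\fc=(i,k)$, $1\le i\le m+1$. Their total measure with respect to $dk/2\pi$ is $m+1$. It decomposes $\cH$ over the same channels, with fiber $\C$ for $i\le m$ and $\ell^2(\Z_+;\C^2)$ for $i=m+1$. We write $\psi(\fc)$ for the component in $\fc$.

For $i\le m$ we use the conventions $|b|=1$, $\chi=1$, $t=\theta$, $f=1$ and $u_R=u_L=u_{*_i}$. Where $b=0$ we put $\chi=1$. Each channel has a threshold $\theta_c=\arcsin|b|$. Put
\[ M(\theta)=\tan(t/2)\quad(|\theta|<\theta_c),\qquad M(\theta)=\sgn\theta\quad(|\theta|\ge\theta_c), \]
where $t\in(-\pi/2,\pi/2)$. This is a nondecreasing family of multiplication operators on $\fh$, defined for all real $\theta$, and $|M|\le1$. Define
\[ \Xi=RU+\chi L=(D+\chi)L,\qquad \Xi'=-i(RU-\chi L), \]
\[ A(\theta)=(D+\chi)^*M(\theta)(D+\chi)+i(\chi^*D-D^*\chi). \]
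Then $A(\theta)$ is self-adjoint, covariant and nondecreasing, and
\begin{equation}\label{Aform}
\langle\varphi,A(\theta)L\psi\rangle=\langle(D+\chi)\varphi,\ M(\theta)\Xi\psi-\Xi'\psi\rangle .
\end{equation}
Let $\mathcal N(\theta)$ be the dimension of the spectral subspace of $A(\theta)$ for $(0,\infty)$. It is nondecreasing, with values in $[0,m+1]$.

In a channel with $|\theta|<\theta_c$ we have the Green identity
\[ (RU\psi-e^{it}\chi L\psi)(\fc)=\big\langle f,((U-e^{i\theta})\psi)(\fc)\big\rangle . \]
For $i\le m$ this is immediate. For $i=m+1$, choose $\gamma$ by \eqref{eig}. Then $f$ is orthogonal to the range of $\Gamma_{k,\gamma}-e^{i\theta}$. Moreover, $(U\psi)(\fc)$ differs from $\Gamma_{k,\gamma}\psi(\fc)$ only on the self-loop, where the difference is the left side above. This proves the identity.

In such a channel $M\Xi-\Xi'=(M+i)(RU-e^{it}\chi L)$. Writing $t'=\partial_\theta t=\|f\|^2$, we obtain
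\begin{equation}\label{green}
\big|(M(\theta)\Xi\psi-\Xi'\psi)(\fc)\big|\le\sqrt{2t'(\theta)}\;\big\|((U-e^{i\theta})\psi)(\fc)\big\|\qquad(|\theta|<\theta_c).
\end{equation}

\medskip\noindent{\bf Step 2: short intervals.}
Let $\eps=\pi/N$, $\theta_j=-\pi/2+j\eps$, $z_j=e^{i\theta_j}$, $I_j=[\theta_j,\theta_{j+1})$ and $P_j=PE(I_j)$, for $0\le j<N$. For a given $j$, call a channel
\begin{itemize}
\item \emph{far} if $|\theta_j|\le\theta_c-112\eps$;
\item \emph{open} if $|\theta_j|\ge\theta_c+112\eps$;
\item \emph{near} otherwise.
\end{itemize}
Let $\kappa_j$ be the measure of the near channels. Each channel is near for at most $448$ values of $j$, so
\begin{equation}\label{near}
\sum_j\kappa_j\le448(m+1).
\end{equation}
By Lemma~\ref{support}, vectors in $\ran P_j$ vanish in the open channels.

Let $F_j$ project onto the far channels. Put $h=t'(\theta_j)$ in the far channels and $h=0$ in the others. We have
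\[ t'(\theta)=\frac{\cos\theta}{\sqrt{\sin(\theta_c-\theta)\sin(\theta_c+\theta)}} . \]
The three trigonometric factors are positive and concave on $(-\theta_c,\theta_c)$. In a far channel, each of them therefore changes by a factor in $[1/2,2]$ when $\theta$ moves at most $56\eps$ from $\theta_j$. Hence, in the far channels,
\begin{equation}\label{comp}
h/4\le t'(\theta)\le4h,\qquad M'(\theta)\ge t'(\theta)/2\ge h/8\qquad(|\theta-\theta_j|\le56\eps).
\end{equation}
In particular, $h$ is bounded for fixed $N$.

Let $\psi\in\ran P_j$. Use \eqref{green} at $\theta_j$ and at $\theta_{j+1}$, and eliminate $\Xi'\psi$. In each far channel this gives
\[ \frac{\eps h}8\,|\Xi\psi|\le\sqrt{2h}\,\|((U-z_j)\psi)(\fc)\|+\sqrt{8h}\,\|((U-z_{j+1})\psi)(\fc)\| . \]
Both $(U-z_j)\psi$ and $(U-z_{j+1})\psi$ have norm at most $\eps\|\psi\|$, so
\begin{equation}\label{pauli}
\|h^{1/2}\Xi\psi\|^2\le1152\,\|\psi\|^2 .
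\end{equation}

\medskip\noindent{\bf Step 3: a large space of approximate eigenvectors.}
Put $d_j=\|F_jP_j\|_2^2$. For $\theta\in I_j$ and a far channel, Lemma~\ref{support} and \eqref{decay} give, $\mu_P$-almost everywhere,
\[ \|u(\fc)\|^2=t'(\theta)|u_R|^2,\qquad |e^{i\theta}u_R+\chi u_L|^2=|1+e^{-it}|^2|u_R|^2\ge2|u_R|^2 . \]
By \eqref{exp2} and \eqref{comp},
\[ d_j/2\le\|h^{1/2}\Xi P_j\|_2^2<\infty,\qquad \|F_j(U-z_j)P_j\|_2^2\le\eps^2d_j . \]
Consequently, the self-adjoint operator
\[ Z=P_j\big(\Xi^*h\,\Xi-(2\eps)^{-2}(U-z_j)^*F_j(U-z_j)\big)P_j \]
has $\tau(Z)\ge d_j/4$. Also $Z\le1152$ by \eqref{pauli}. Its spectral subspace for $(0,\infty)$ thus has dimension at least $d_j/4608$.

Let $\cV$ consist of those $\psi$ in this subspace for which $L\psi$ and $RU\psi$ vanish in the near channels. Then
\begin{equation}\label{dimV}
\dim\cV\ge d_j/4608-2\kappa_j .
\end{equation}
Introduce the seminorm $|\varphi|_h=\|h^{1/2}(D+\chi)\varphi\|$. For $0\ne\psi\in\cV$, positivity of $Z$ says that
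\[ \|F_j(U-z_j)\psi\|<2\eps\,|L\psi|_h , \]
and in particular $|L\psi|_h>0$. The vectors $\Xi\psi$ and $\Xi'\psi$ are supported in the far channels. Therefore \eqref{Aform} and \eqref{green} give
\begin{equation}\label{approx}
|\langle\varphi,A(\theta_j)L\psi\rangle|\le3\eps\,|\varphi|_h\,|L\psi|_h\qquad\text{for all }\varphi\text{ and all }\psi\in\cV .
\end{equation}

\medskip\noindent{\bf Step 4: these vectors force crossings.}
Write $A=A(\theta_j)$ and $A_\pm=A(\theta_j\pm56\eps)$. By \eqref{comp} and the monotonicity of $M$,
\[ \pm\langle\varphi,(A_\pm-A)\varphi\rangle\ge7\eps|\varphi|_h^2 . \]
Take $\varphi$ in the positive spectral subspace of $A_-$, take $\psi\in\cV$, and put $\varphi'=\varphi+L\psi$. Then $|L\psi|_h\le|\varphi|_h+|\varphi'|_h$, and \eqref{approx} gives
\begin{align*}
\langle\varphi',A_+\varphi'\rangle
&\ge\langle\varphi,A\varphi\rangle+\mathrm{Re}\langle\varphi+\varphi',AL\psi\rangle+7\eps|\varphi'|_h^2\\
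&\ge\langle\varphi,A_-\varphi\rangle+7\eps\big(|\varphi|_h^2+|\varphi'|_h^2\big)-3\eps\big(|\varphi|_h+|\varphi'|_h\big)^2\\
&\ge\langle\varphi,A_-\varphi\rangle+\eps\big(|\varphi|_h^2+|\varphi'|_h^2\big).
\end{align*}
The last expression is positive unless $\varphi=0$ and $\psi=0$. So the map sending $(\varphi,\psi)$ to the projection of $\varphi'$ onto the positive spectral subspace of $A_+$ is injective. It follows that
\[ \dim\cV\le\mathcal N(\theta_j+56\eps)-\mathcal N(\theta_j-56\eps). \]
The sum of the right side over $j$ is at most $112(m+1)$. With \eqref{near} and \eqref{dimV} we get
\[ \sum_jd_j\le4608\cdot1008\,(m+1). \]

Now let $N\to\infty$. If $|\theta|<\theta_c$, the channel is eventually far for the interval containing $\theta$. By Lemma~\ref{support} and Fatou's lemma,
\[ \tau\big(PE((-\pi/2,\pi/2))\big)=\int_{|\theta|<\pi/2}\|u\|^2d\mu_P\le\liminf_{N\to\infty}\sum_jd_j . \qedhere \]
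\end{proof}

\section{Asymptotic behavior for a stationary boundary}

\subsection{The weak limit theorem}

\begin{theorem}\label{main}
Let the angles and the stationary boundary be arbitrary. For almost every $\omega$ there are a bounded self-adjoint operator $V$ and positive operators $\bar\Pi_c$ on $\ran P$, with $\sum_c\bar\Pi_c=P$, such that $U$, $V$ and each single $\bar\Pi_c$ commute and the following holds for every unit vector $\psi\in\cH$.
\begin{enumerate}
\item The law of $(X_n/n,Y_n/n)$ converges weakly to
\[ \mu_{\rm bulk}+\delta_0\otimes\mu_{\rm edge}. \]
Here $\mu_{\rm bulk}$ is the image of $|W^*\psi|^2\,d\theta\,dk/(2\pi)^2$ under $(v_x,v_y)$, and $\mu_{\rm edge}$ is the spectral measure of $V$ in the vector $P\psi$.
\item For every line $c$, in the sense of weak convergence,
\[ \lim_{n\to\infty}\frac1n\sum_{l=1}^n\sum_y\nu^c_l(y)\,\delta_{y/l}=\mu^c:=\big\langle P\psi,\bar\Pi_c\mathbf 1(V\in\cdot\,)P\psi\big\rangle . \]
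Moreover $\mu_{\rm edge}=\sum_c\mu^c$, so no mass is lost at intermediate distances from the boundary.
\end{enumerate}
\end{theorem}

Write $\av B_n=n^{-1}\sum_{l=0}^{n-1}U^{-l}BU^l$. The following consequence of Lance's theorem is proved in Appendix~A.

\begin{lemma}\label{ergodic}
Let $Q$ be an invariant projection with $\tau(Q)<\infty$, and let $B=BQ\in\cM$. Then $\av B_n$ converges to an element of $\cM$ that commutes with $U$. The convergence holds in $\|\cdot\|_2$, and strongly on $\cH$ for almost every $\omega$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}]
The operators $J_x=U^*XU-X$ and $J_y=U^*YU-Y$ belong to $\cM$. We first show that their averages converge strongly.

\medskip\noindent{\bf Scattering states.}
Let $J$ be either operator, $v$ the corresponding component of the group velocity, and $g\in C_c^\infty(\cO)$. Let $\av{J^0}_N$ be the whole-plane counterpart of $\av J_N$. In Fourier space $U_0^l\Phi_g$ is $e^{il\theta}$ times $\Phi_g$. Hence
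\[ \eps_N:=\|\av{J^0}_NU_0^l\Phi_g-U_0^l\Phi_{vg}\| \]
does not depend on $l$. In each fiber, $\av{J^0}_Nw(0)$ tends to the projection of $J^0w(0)$ onto $w(0)$, which is $v\,w(0)$ by first-order perturbation theory. So $\eps_N\to0$.

Far from the boundary $\av J_N$ agrees with $\av{J^0}_N$, and $U_0^l\Phi_g$ leaves every half-plane $x\le x_0$. Therefore
\[ \limsup_{l\to\infty}\|U^{-l}\av J_NU^lWg-W(vg)\|\le\eps_N . \]
Average over $l$ and use $\|\av J_n-\av{\av J_N}_n\|\le2N\|J\|/n$. Letting $N\to\infty$, we conclude that $\av J_nW\to Wv$ strongly, for every $\omega$.

\medskip\noindent{\bf Edge states.}
By Theorem~\ref{finite}, Lemma~\ref{ergodic} applies to $JP$. Thus $\av{J_x}_n$ and $\av{J_y}_n$ almost surely have strong limits $V_x$ and $V_y$ on all of $\cH$. These are self-adjoint, commute with $U$ and preserve $\ran W$. Hence they also preserve $\ran P$.

Put $X^{(l)}=\min(X,l)$ for $l\ge1$. The averages of $U^*X^{(l)}U-X^{(l)}$ tend to zero in norm. The difference between this operator and $J_x$ has norm at most $2$ and vanishes on vectors supported in $x<l$. Hence
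\[ \|V_xP\|_2\le2\|\mathbf 1(X\ge l)P\|_2 , \]
which tends to zero as $l\to\infty$ because $\tau(P)<\infty$. With $V$ the restriction of $V_y$ to $\ran P$, we have
\[ V_x=Wv_xW^*,\qquad V_y=Wv_yW^*+VP . \]

\medskip\noindent{\bf Proof of part 1.}
Fix $\eta_1,\eta_2\in\mathbb R$. On finitely supported vectors,
\[ \frac1nU^{-n}(\eta_1X+\eta_2Y)U^n=\frac{\eta_1X+\eta_2Y}n+\av{\eta_1J_x+\eta_2J_y}_n\longrightarrow\eta_1V_x+\eta_2V_y . \]
These vectors form a common core. By \cite[Theorems VIII.25 and VIII.21]{RS},
\begin{equation}\label{char}
U^{-n}e^{i(\eta_1X+\eta_2Y)/n}U^n\longrightarrow e^{i(\eta_1V_x+\eta_2V_y)}\quad\text{strongly}.
\end{equation}
L\'evy's continuity theorem gives part 1.

\medskip\noindent{\bf Proof of part 2.}
We have $\Pi_cU^lW\to0$ strongly, and Lemma~\ref{ergodic} applies to $\Pi_cP$. So $\av{\Pi_c}_n$ almost surely has a strong limit $\bar\Pi_c=P\bar\Pi_cP\ge0$, which commutes with $U$. Since $\Pi_c$ commutes with $Y$, \eqref{char} shows that $\bar\Pi_c$ commutes with $e^{i\eta V_y}$. It also shows that
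\[ \frac1n\sum_{l=1}^n\big\langle\psi,U^{-l}\Pi_ce^{i\eta Y/l}U^l\psi\big\rangle\longrightarrow\langle\psi,\bar\Pi_ce^{i\eta V_y}\psi\rangle . \]
This is the asserted convergence.

Finally, $\sum_c\bar\Pi_c\le P$ and $\tau(\bar\Pi_c)=\tau(\Pi_cP)$. Both sides of the inequality thus have the same finite trace, and they are equal.
\end{proof}

\begin{remark}\label{flat}\rm
If $p=q=0$, then $a=0$, the set $\cO$ is empty, $W=0$ and $P=1$. Both $\ker R$ and $\ran R^*$ are invariant. On $\ker R$ we have $U^2=-1$, so the velocity is zero and all the averages converge. On $\ran R^*$ we apply Lemma~\ref{ergodic} with $Q=R^*R$. Thus Theorem~\ref{main} holds in this case too. If $m=0$ and $D$ is diagonal, a walker on the self-loops moves with velocity $rs=\pm1$.
\end{remark}

\begin{remark}\label{sharp}\rm
Take $m=2$ and a set $\Sigma\subset\Z$. Let $D$ be the identity on the last component of $\fh$ and a permutation on the first two. For $y\in\Sigma$ it sends $(*_1,y)\mapsto(*_2,y)\mapsto(*_1,y+1)$. For $y\notin\Sigma$ it sends $(*_1,y)\mapsto(*_1,y+1)$ and fixes $(*_2,y)$. A walker starting from $(*_1,0)$ reaches height $y$ at time $y+|\Sigma\cap[0,y)|$.

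If $\Sigma\cap\Z_+$ has no density, then $Y_n/n$ does not converge. So stationarity cannot be dropped. Taking $\Sigma$ to be a Bernoulli random set shows that ``almost every'' cannot be replaced by ``every''. The choice $\Sigma=\Z$ shows that the time average in part 2 is needed.
\end{remark}

\subsection{One-way transport under phase disorder}
Put $r_-=\min(|r|,|s|)$ and $r_+=\max(|r|,|s|)$, and define
\[ G=\{\theta:|\sin\theta|<r_-\},\qquad v_\pm(\theta)=\frac{\sqrt{r_\pm^2-\sin^2\theta}}{|\cos\theta|}\quad(|\sin\theta|<r_\pm). \]
The set $G$ is the union of the gaps of the bulk spectrum. It is nonempty exactly when $rs\ne0$.

\begin{theorem}\label{phases}
Let $m=0$, and let $D$ be multiplication by any stationary sequence of phases $e^{i\gamma_y}$. Suppose that $rs\ne0$.
\begin{enumerate}
\item Almost surely, $|V|\le v_+(U)$ on $\ran P$. Moreover $E(G)\le P$, and
\[ v_-(U)\le\sgn(rs)\,V\le v_+(U)\quad\text{on }\ran E(G). \]
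Each bound is attained by a constant phase.
\item For every $\omega$, the spectrum of $U$ contains $e^{iG}$. For the initial state $\psi^\circ$, the limit on the self-loops satisfies
\[ \EE\,\mu^{(0,1)}\big(\{y:\sgn(rs)\,y>0\}\big)>0 . \]
\end{enumerate}
\end{theorem}

In particular, if $|r|=|s|$, the edge velocity is the same function of $U$ for every law of the phases.

\begin{proof}
{\bf Proof of part 1.}
Since $|b|\ge r_-$, we have $E(G)W=0$, that is, $E(G)\le P$. By Lemma~\ref{support}, the spectral measure of $U$ on $\ran P$ is carried by $\{|\sin\theta|<r_+\}$.

As $D$ commutes with $Y$, the operator $J_y$ acts at each $x$ as $J(k)=-iH(k)^*H'(k)$, whatever the phases are. For $(\theta,k)\in\cC$ put
\[ v(\theta,k)=\frac{\langle f,J(k)f\rangle}{\|f\|^2}, \]
and choose $\gamma$ by \eqref{eig}. By first-order perturbation theory, $v$ is the $k$-derivative of the eigenvalue angle of $\Gamma_{k,\gamma}$ at fixed $\gamma$. By \eqref{eig}, this angle satisfies
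\[ \sin\theta=\mathrm{Im}(e^{i\gamma}b)=-s\sin\gamma\cos k-r\cos\gamma\sin k . \]
Differentiating gives $v\cos\theta=\mathrm{Im}(e^{i\gamma}b')$, and hence
\begin{equation}\label{ellipse}
\sin^2\theta+v^2\cos^2\theta=s^2\sin^2\gamma+r^2\cos^2\gamma\in[r_-^2,r_+^2].
\end{equation}
Thus $|v|\le v_+(\theta)$ on $\cC$, and $|v|\ge v_-(\theta)>0$ for $\theta\in G$. At $\theta=0$ and $\theta=\pi$ we have $v=\mathrm{Im}(\bar bb')/|b|=rs/|b|$. By continuity, $v$ has the sign of $rs$ for all $\theta\in G$.

Let $Q\le P$ be an invariant projection. Lemma~\ref{support} and the polarized form of \eqref{exp2} give
\[ \tau(QV_y)=\tau(QJ_y)=\int v(\theta,k)\|u\|^2d\mu_Q\le\int v_+(\theta)\|u\|^2d\mu_Q=\tau(Qv_+(U)). \]
Take for $Q$ the spectral projection of $(V-v_+(U))P$ for $(0,\infty)$. Faithfulness of $\tau$ forces $Q=0$, so $V\le v_+(U)$. The other inequalities follow in the same way. By \eqref{ellipse}, the constant phases $\gamma=0$ and $\gamma=\pi/2$ attain the two bounds.

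\medskip\noindent{\bf Proof of part 2.}
For the spectrum we use a standard index argument, as in \cite{ABJ}. Fix $\theta\in G$. The smooth unimodular function $B(k)=\bar\chi e^{-it}$ has winding number $\sgn(rs)$. The unitary $DB(K)$ commutes with the projection onto $\ell^2(\Z_+)$ modulo compact operators, and its compression has nonzero Fredholm index. It therefore has no continuous logarithm, and so $1$ is in its spectrum.

If $\hat\psi(k)=\hat\varphi(k)f_{\theta,k}$, then $\|\psi\|\ge\|\varphi\|$ and
\[ (U-e^{i\theta})\psi=e^{i\theta}R^*(DB(K)-1)\varphi . \]
Hence $e^{i\theta}$ is in the spectrum of $U$.

It follows that $\tau(E(G))>0$. Write $\Pi=\Pi_{(0,1)}$. By Lemma~\ref{support}, $\tau(\bar\Pi E(G))=\tau(\Pi E(G))>0$. By part 1, the expectation in the statement is at least
\[ \EE\langle\psi^\circ,\bar\Pi E(G)\psi^\circ\rangle=\tau(\Pi\bar\Pi E(G))=\tau(\bar\Pi^2E(G))>0 . \qedhere \]
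\end{proof}

\section{Limit distributions on the boundary and in the bulk}

In this section $m=0$, $D=1$, and $\Omega$ is a single point. By \eqref{eig}, the fiber $\Gamma_{k,0}$ has an eigenvector exactly when $s\cos k\ne0$, and it is unique up to a factor. We denote it by $f_k=f_{\theta_0(k),k}$. Equations \eqref{decay} and \eqref{eig} give the edge data of \cite{EKOS}:
\[ \sin\theta_0=-r\sin k,\qquad \sgn\cos\theta_0=-\sgn(s\cos k), \]
\[ m_0(k):=\|f_k\|^{-2}=\frac{|s\cos k|}{\sqrt{1-r^2\sin^2k}},\qquad \theta_0'(k)=\frac rs\,m_0(k). \]

\begin{theorem}\label{clean}
For the AE model the following hold.
\begin{enumerate}
\item If $s=0$, then $P=0$. If $s\ne0$, then for every $\psi$ and every line $c$,
\[ \widehat{(U^n\psi)_c}(k)=e^{in\theta_0(k)}\,m_0(k)\,\langle f_k,\hat\psi(k)\rangle\,(f_k)_c+o(1)\quad\text{in }L^2(dk). \]
The measures $\sum_y\nu_n^c(y)\delta_{y/n}$ converge to $\mu^c$ without time averaging, and $\mu^c$ is the image under $\theta_0'$ of
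\[ m_0(k)^2\,|(f_k)_c|^2\,|\langle f_k,\hat\psi(k)\rangle|^2\,\frac{dk}{2\pi}. \]
\item For $(\theta,k)\in\cO$ let $u^\circ$ be the solution with $u^\circ_R=1$ and $u^\circ_L=e^{i\theta}$. For every finitely supported $\psi$,
\begin{equation}\label{weight}
|W^*\psi(\theta,k)|^2=\frac{v_x\sin\theta}{\sin\theta+r\sin k}\;|\langle u^\circ,\hat\psi(k)\rangle|^2 .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
Now $W$ intertwines $(e^{i\theta},e^{ik})$ with $(U,S)$, and $P$ decomposes into fibers $P(k)$. By Theorem~\ref{finite}, almost all of them have finite rank, so their ranges are spanned by eigenvectors. Conversely, the eigenvectors are orthogonal to $\ran W$, because the graph of $\theta_0$ lies in $\cC$. So $P=0$ if $s=0$. Otherwise $P(k)=m_0|f_k\rangle\langle f_k|$, and $V=\theta_0'(K)$ by first-order perturbation theory.

Since $P(k)$ has rank one, $PU^{-n}\Pi_cU^nP$ does not depend on $n$. Together with $\Pi_cU^nW\to0$ and \eqref{char}, this proves part 1.

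By the intertwining property, $u_c=\overline{(W^*\delta_{c,0})(\theta,k)}$ is a solution with $u_L=e^{i\theta}u_R$, and $W^*\psi=\langle u,\hat\psi(k)\rangle$. Applying $W^*$ to \eqref{Wg} gives $[w,u]=1$. Hence $|u_R|^{-2}=|w_R-e^{-i\theta}w_L|^2$. By \eqref{ratio}, \eqref{vx} and $[w,w]=1$,
\[ e^{-i\theta}w_L=\frac{b\,w_R}{i(1+v_x)\sin\theta},\qquad |w_R|^2=\frac{1+v_x}{2v_x}. \]
It follows that $|u_R|^{-2}=(1-\mathrm{Im}\,b/\sin\theta)/v_x$, which is \eqref{weight}.
\end{proof}

For $\psi=\psi^\circ$, the right side of \eqref{weight} is the known spectral density of the CMV fiber \cite{CGMV,EKOS}. To describe its image under the group velocity, recall Konno's density
\[ f_K(y;\rho)=\frac{\sqrt{1-\rho^2}}{\pi(1-y^2)\sqrt{\rho^2-y^2}}\,\mathbf 1_{(-\rho,\rho)}(y). \]
When $r^2\ne s^2$, we also put
\[ \ell_1=\frac{pv_x-qv_y}{p^2-q^2},\qquad \ell_2=\frac{pv_y-qv_x}{p^2-q^2},\qquad \cE_\gamma=1-\ell_1^2-\ell_2^2-2\ell_1\ell_2\cos2\gamma . \]

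\begin{theorem}\label{explicit}
Let the AE model start from $\psi^\circ$.
\begin{enumerate}
\item The measure $\mu_{\rm edge}$ has total mass
\[ \frac{2|s|}\pi\,\frac{\arcsin|r|}{|r|}, \]
read as $2|s|/\pi$ when $r=0$. If $r=0$ or $|r|=1$, it is concentrated at $\sgn(rs)$, with $\sgn0=0$. If $0<|r|<1$ and $s\ne0$, it is carried by $\{y:\sgn(rs)\,y>0\}$. On that half-line, $\mu_{\rm edge}$ and $\mu^{(x,d)}$ have the respective densities
\[ 2\Big|\frac{sy}r\Big|\,f_K(y;|r|)\qquad\text{and}\qquad 2\Big(\frac{sy}r\Big)^2\Big(\frac{|r|-|sy|}{|r|+|sy|}\Big)^{x+1-d}f_K(y;|r|). \]
\item If $r^2\ne s^2$, then $\mu_{\rm bulk}$ is carried by $\{v_x>0,\ \cE_\alpha>0,\ \cE_\beta>0\}$. There it has the density
\begin{equation}\label{density}
\frac{2v_x^2}{\pi^2\,|r^2-s^2|\,(1-v_x^2)\sqrt{\cE_\alpha\cE_\beta}}\;\sum_T\frac{(s^2+r^2T)^2}{(1+T)(s^2+r^2v_x^2T)},
\end{equation}
where $T$ runs over the positive roots of
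\begin{equation}\label{root}
r^2\ell_1^2\,T+s^2\ell_2^2/T=(\cE_\alpha+\cE_\beta)/2 .
\end{equation}
\item If $0<|r|=|s|<1$, then $\mu_{\rm bulk}$ is carried by the half-line $v_y=(q/p)v_x$, $v_x>0$, and $v_x$ has the density $2v_xf_K(v_x;|p|)$. If $r=s=0$, then $\mu_{\rm bulk}$ is the unit mass at $(1,pq)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $\langle f_k,\hat\psi^\circ\rangle=1$. By \eqref{decay}, $|(f_k)_{(x,d)}|^2=|\lambda|^{2(x+1-d)}$ with $|\lambda|^2=(1-m_0)/(1+m_0)$. For $0<|r|<1$ and uniformly distributed $k$, the variable $|y|=|\theta_0'(k)|$ has density $2f_K(\,\cdot\,;|r|)$ on $(0,|r|)$, and $m_0=|sy/r|$. For $r=0$ or $|r|=1$, the function $\theta_0'$ is constant. Part 1 now follows from Theorem~\ref{clean}, the total mass being $\int m_0\,dk/2\pi$. Parts 2 and 3 are proved in Appendix~B.
\end{proof}

For $c=(0,1)$, part 1 is the density of \cite[Theorem~3]{EKOS}. In the arXiv version of that paper, the densities of Theorem~4 are printed without the factor $2$. The factor is needed, and the bound $|s|/2$ given there for the edge mass should read $|s|$.

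The two ellipses $\cE_\alpha=0$ and $\cE_\beta=0$ are those of the whole-plane law \cite{AFSS}; the boundary changes the weight. For example, if $\alpha=\beta=\pi/4$, then $r=0$ and $s=1$. The walker stays at velocity zero with probability $2/\pi$. The remaining mass $1-2/\pi$ spreads over the half-disc $v_x^2+v_y^2<1$, $v_x>0$, with density
\[ \frac{2v_x^2}{\pi^2(1-v_x^2)(1-v_y^2)} . \]

\appendix

\section{Proof of Lemma~\ref{ergodic}}
We use the following theorem of Lance \cite{Lance}. Let an automorphism of a von Neumann algebra preserve a faithful normal state $\rho$, and let $B_n$ be the Ces\`aro averages of an element under this automorphism. Then there is an element $\bar B$ such that, for every $\eps>0$, some projection $Q'$ satisfies $\rho(1-Q')<\eps$ and $\|(B_n-\bar B)Q'\|\to0$.

We may assume $Q\ne0$. First let $B\in Q\cM Q$, and apply the theorem with $\rho=\tau/\tau(Q)$. We get projections $Q_i\le Q$ with $\tau(Q-Q_i)<2^{-i}$ and $\|(\av B_n-\bar B)Q_i\|\to0$. For each basis vector,
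\[ \sum_i\EE\|(Q-Q_i)\delta_{c,y}\|^2<\infty , \]
so $Q_i\to Q$ strongly for almost every $\omega$. The averages are uniformly bounded, and the norm of $\cM$ is an essential supremum over $\omega$. Hence $\av B_n\to\bar B$ strongly for almost every $\omega$. By dominated convergence, $\tau(\bar B)=\tau(B)$.

Now assume only $B=BQ$. Then $\|B\|_2<\infty$, and the mean ergodic theorem in $L^2(\cM,\tau)$ gives a $\|\cdot\|_2$-limit $\bar B$. It commutes with $U$ and satisfies $\|\bar B\|\le\|B\|$ and $\bar B=\bar BQ$. Put $Z_N=\av B_N-\bar B$. Then
\[ \|\av B_n-\bar B-\av{Z_N}_n\|\le\frac{2N\|B\|}n,\qquad \|\av{Z_N}_n\delta_{c,y}\|^2\le\langle\delta_{c,y},\av{Z_N^*Z_N}_n\delta_{c,y}\rangle , \]
the second inequality by convexity. The first case applies to $Z_N^*Z_N\in Q\cM Q$, and gives
\[ \EE\limsup_{n\to\infty}\|(\av B_n-\bar B)\delta_{c,y}\|^2\le\tau(Z_N^*Z_N)=\|Z_N\|_2^2 . \]
The right side tends to zero as $N\to\infty$. \qed

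\section{Proof of parts 2 and 3 of Theorem~\ref{explicit}}
By \eqref{weight} and $d\theta=v_x\,d\xi$, the measure $\mu_{\rm bulk}$ is the image under $(v_x,v_y)$ of
\begin{equation}\label{xik}
\frac{v_x^2}{1+r\sin k/\sin\theta}\;\frac{d\xi\,dk}{(2\pi)^2},
\end{equation}
taken on the part of the dispersion surface where $v_x>0$.

Suppose that $r^2\ne s^2$, and note that $p^2-q^2=r^2-s^2$. We discard null sets throughout. By \eqref{vel},
\begin{equation}\label{ell}
\ell_1=\frac{\cos k\sin\xi}{\sin\theta},\qquad \ell_2=\frac{\sin k\cos\xi}{\sin\theta}.
\end{equation}
Put $T=\tan^2k$. By \eqref{vx},
\begin{equation}\label{sin}
\sin^2\theta=\frac{s^2+r^2T}{(1+T)(1-v_x^2)} .
\end{equation}
The identity $\sin^2\xi+\cos^2\xi=1$ then becomes
\[ N(\ell,k):=(\ell_1^2+\ell_2^2/T)(s^2+r^2T)+(p\ell_1+q\ell_2)^2=1 . \]
Since $2pq=\cos2\alpha+\cos2\beta$ and $2rs=\cos2\beta-\cos2\alpha$, this is equation \eqref{root}. Its discriminant is
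\[ \big((\cE_\alpha+\cE_\beta)/2\big)^2-4r^2s^2\ell_1^2\ell_2^2=\cE_\alpha\cE_\beta . \]
Positive roots thus exist exactly when $\cE_\alpha>0$ and $\cE_\beta>0$.

Conversely, fix $(v_x,v_y)$ with $v_x>0$ and a positive root $T$. There are four choices of $k$ and, by \eqref{sin}, two choices of $\sin\theta$. For each of them \eqref{ell} determines $\xi$. Put $\cos\theta=\mathrm{Re}(ae^{-i\xi})$. This is consistent, because its square is $|a|^2-v_x^2\sin^2\theta=1-\sin^2\theta$. So each root gives eight preimages. The ratio $\sin k/\sin\theta$ takes each of its two signs at four of them. Their weights in \eqref{xik} therefore add up to
\begin{equation}\label{sumw}
\frac{8v_x^2}{1-r^2\sin^2k/\sin^2\theta}=\frac{8v_x^2(s^2+r^2T)}{s^2+r^2v_x^2T}.
\end{equation}

It remains to compute the Jacobian. The function $N$ is homogeneous of degree two in $\ell$. Differentiating $N(\ell(\xi,k),k)=1$ shows that $\partial_k\ell+\frac12(\partial_kN)\ell$ is parallel to $\partial_\xi\ell$. Also
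\[ \det(\partial_\xi\ell,\ell)=\frac{\sin k\cos k}{\sin^2\theta},\qquad \frac12\partial_kN=\frac{r^2\ell_1^2T-s^2\ell_2^2/T}{\sin k\cos k}. \]
Hence
\[ |\det(\partial_\xi\ell,\partial_k\ell)|=\frac{|r^2\sin^2k\sin^2\xi-s^2\cos^2k\cos^2\xi|}{\sin^4\theta}=\frac{\sqrt{\cE_\alpha\cE_\beta}}{\sin^2\theta}, \]
which is nonzero almost everywhere. Since $dv_x\,dv_y=|r^2-s^2|\,d\ell_1\,d\ell_2$, combining this with \eqref{sin} and \eqref{sumw} gives \eqref{density}.

Finally, suppose that $|r|=|s|$. Then $q=\pm p$, and \eqref{vel} gives $v_y=(q/p)v_x$. By \eqref{vx}, $v_x^2=1-r^2/\sin^2\theta$ does not depend on $k$. The average of \eqref{weight} over $k$ is $v_x/\sqrt{1-r^2/\sin^2\theta}=1$. So $\mu_{\rm bulk}$ is the image of $d\theta/2\pi$ on $\{|\sin\theta|>|r|\}$. If $r=0$, then $v_x=1$. Otherwise each value $v_x\in(0,|p|)$ has four preimages, at which
\[ \Big|\frac{d\theta}{dv_x}\Big|=\frac{|r|\,v_x}{(1-v_x^2)\sqrt{p^2-v_x^2}}=\pi v_xf_K(v_x;|p|). \]
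This proves part 3. \qed

\end{document}
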